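# Removal of a van Hove Singularity from the Fermi Level by Boson Exchange: An Exact Bound on the Photoemission Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a bound on the spectral weight of lattice electrons with arbitrary real hopping and an attraction carried by arbitrary harmonic bosons. Let $U$ be the static uniform attraction. The weight $g$ within about $T$ of the Fermi level, averaged over a fraction $w$ of the states, obeys $g^2\ln(Uw/T)\le13$ at every coupling and filling. An extended saddle point with density of states $|\epsilon|^{-\nu}$ therefore loses its Fermi level peak at a temperature no lower than a constant times $U^{1/\nu}$. The constant does not depend on the boson spectrum, and the exponent is optimal.

## I. Introduction:

A van Hove singularity at the Fermi level has long been studied as a route to a high transition temperature.[1] Photoemission revealed extended saddle points in the Y-Ba-Cu-O compounds,[2] and Ma et al.[3] found one in overdoped Bi$_2$Sr$_2$CaCu$_2$O$_{8+x}$. There the band stays within 15 meV of the Fermi energy over about 0.5 Å$^{-1}$. Such a saddle gives a density of states proportional to $|\epsilon|^{-\nu}$, with $\nu=1/2$ for a flat segment and $\nu=1/4$ for a quartic dispersion.[2,4,5] BCS theory then predicts $T_c\propto U^{1/\nu}$. Following Abrikosov, Ref. 3 concluded that the enhancement can exceed the logarithmic one and hardly depends on the exchange boson.

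This conclusion rests on an approximation with no small parameter. The particle-hole bubble diverges as strongly as the Cooper bubble,[6] so corrections at $T\sim U^{1/\nu}$ are of order one however small $U$ is. Eliashberg calculations find a much reduced enhancement,[4] and so do recent quantum Monte Carlo simulations.[7] Exact results bound the spin susceptibility[8] or establish gaps at strong coupling.[9,10] To our knowledge, none shows that the power law survives in the interacting spectrum.

The main result of this paper is that it does. We prove an inequality for the exact spectral function which forces the van Hove peak away from the Fermi level on the scale $U^{1/\nu}$, for every $\nu>0$ and every boson spectrum. We also show that the exponent cannot be improved, and that no lattice symmetry is needed. The work is theoretical. It bounds the temperature at which the peak is lost, and does not establish phase coherence.

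## II. Model and Method:

We consider $V$ sites with the Hamiltonian

$$
H=\sum_{xy\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}-U_0\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow}+\sum_q\Omega_qb_q^\dagger b_q+\sum_{xq\sigma}\alpha_{xq}\hat n_{x\sigma}(b_q+b_q^\dagger).\tag{1}
$$

Here $t$ is any real symmetric matrix and includes the chemical potential. We take $U_0\ge0$, $\Omega_q>0$ and $\alpha_{xq}$ real. The only other assumption is that the static uniform attraction

$$
U=U_0+2\sum_{y,q}\frac{\alpha_{xq}\alpha_{yq}}{\Omega_q}
$$

is positive and independent of $x$. The attractive Hubbard and Holstein models are special cases. We write $\beta=1/T$ and $\rho=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$.

Choose any $N$ real orthonormal orbitals, with annihilators $c_{a\sigma}$ and normalized spectral functions $A_a(\omega)$. Define

$$
g=\frac1N\sum_a\int\frac{A_a(\omega)\,d\omega}{\cosh(\beta\omega/2)}=\frac2N\sum_a\mathrm{Tr}\,\rho^{1/2}c_{a\sigma}\rho^{1/2}c^\dagger_{a\sigma},
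\qquad w=\frac NV,\qquad \Theta=\frac{Uw}{T}.\tag{2}
$$

The number $g\in[0,1]$ is the usual imaginary time measure of Fermi level weight.[11] It depends only on the span of the orbitals. Any set of momenta symmetric under $\mathbf k\to-\mathbf k$ spans a space with a real basis, so $g$ can be a photoemission average over such a set.

**Auxiliary field.** Divide $\beta$ into $n$ slices of width $\tau=\beta/n$, with $n$ a multiple of 4. The bosons and the on-site attraction can be represented by a real centered Gaussian field $\phi$ that couples equally to both spins.[12] The on-site part shifts $t_{xx}$ by a constant and contributes white noise, understood as the limit of its time discretization.

Let $B_j$ be the many-body propagator of one spin species across slice $j$ in this field. It is the second quantization of a real matrix. For any electronic operators $O_j$,

$$
\mathrm{Tr}\prod_j\rho^{1/n}O_j=\frac{\big\langle\mathrm{Tr}\prod_j(B_j\otimes B_j)O_j\big\rangle}{\langle F_0^2\rangle},\qquad F_0=\mathrm{Tr}\prod_jB_j.\tag{3}
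$$

Later slices stand to the left, and $\langle\cdot\rangle$ is the Gaussian average.

The space-time average $\phi_0$ of the field has the same covariance, $U/\beta V$, with the field at every point. Hence $\phi_0$ has variance $U/\beta V$ and is independent of $\phi-\phi_0$. This is the only place where the boson parameters enter.

**Wick's theorem.** For one spin species put $\gamma_{2a-1}=c_a+c_a^\dagger$ and $\gamma_{2a}=i(c_a^\dagger-c_a)$. Introduce Grassmann variables $\xi_{j\mu}$, and set $\psi_{ja},\bar\psi_{ja}=(\xi_{j,2a-1}\pm i\xi_{j,2a})/2$.

For a time-ordered monomial in the $\xi$, let $[\,\cdot\,]$ be the trace $F_0$ with $\gamma_\mu$ inserted at slice $j$ for each factor $\xi_{j\mu}$. Extend this linearly. At a single slice, $\psi$, $\bar\psi$ and $\psi\bar\psi$ correspond to $c$, $c^\dagger$ and $\frac12(cc^\dagger-c^\dagger c)$.

The $nN\times nN$ matrix $G=[\psi\bar\psi]/F_0$ is real, and $F_0\ne0$ almost surely. For any matrix $M$ and any index sets $I,I'$ of equal size, Wick's theorem gives

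$$
[e^{\bar\psi M\psi}]=F_0\det(1-MG),\qquad[\psi_I\bar\psi_{I'}]=\pm F_0\det G_{II'}.\tag{4}
$$

The second bracket vanishes if the sizes differ.

**Probes.** We test the spectrum by coupling it to fictitious fermions. To each of the $4N$ operators $\gamma_\mu$, now counting both spins, attach modes $d_{\mu l}$ with real parameters $u_l$ and $x_l\in(-1,1)$. We require the modes with $x_l\ne0$ to come in pairs $(\pm x_l,u_l)$. With $d_\mu(u)=\sum_lu_ld_{\mu l}$ and $0^0=1$, define

$$
D_\mu=\prod_lx_l^{\,d^\dagger_{\mu l}d_{\mu l}},\qquad
R_\mu=D_\mu+i\gamma_\mu\big(d^\dagger_\mu(u)D_\mu+D_\mu d_\mu(u)\big).
$$

The $R_\mu$ are Hermitian and commute with one another. Put $R=\prod_\mu R_\mu$ and

$$
Q=\mathrm{Tr}\,(\rho^{1/n}R)^n,\tag{5}
$$

where the trace includes the probes. Four numbers characterize a probe:

$$
s=\sum_{x_l\ge0}\frac{u_l^2}{1-x_l},\qquad r=\sum_{x_l\ge0}\frac{u_l^2}{(1-x_l)^2},\qquad z=\prod_l(1+x_l^n),
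$$

$$
\kappa=\max_{e^{in\theta}=-1}\ \sum_l\frac{2u_l^2\,|\sin\theta|}{|1-x_le^{i\theta}|^2}.\tag{6}
$$

## III. Results and Discussion:

**Theorem.** *For every Hamiltonian (1), every $T>0$ and every choice of real orthonormal orbitals,*

$$
g^2\ln\Theta\le13\qquad\text{and}\qquad g^2\le\frac1{\sqrt2}+\frac5{\sqrt\Theta}.\tag{7}
$$

The first bound shows that $g\to0$ as $\Theta\to\infty$. The second takes effect at smaller $\Theta$. Neither depends on the volume.

We prove both by comparing two estimates of $Q$. Weight at the Fermi level makes $Q$ large. The attraction bounds $Q$ by a pair correlation function, which the Pauli principle limits.

**Lemma 1.** *If $s\le1/6$, then*

$$
\frac{\ln Q}{4Nn}\ge\frac{g^2s(1-4s)}{1+g^2r}.\tag{8}
$$

*Proof.* Put $f_l=gu_l/(1-x_l)$ for $x_l\ge0$, and $f_l=0$ otherwise. Then $\|f\|^2=g^2r$. Let $\Pi_\mu$ project onto the vacuum of probe $\mu$, and set $Y_\mu=(1+i\gamma_\mu d_\mu^\dagger(f))\Pi_\mu$. Since $Y_\mu^\dagger Y_\mu=(1+g^2r)\Pi_\mu$, the operators

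$$
E_\mu=\frac{Y_\mu Y_\mu^\dagger}{1+g^2r}
=\frac{\Pi_\mu+d^\dagger_\mu(f)\Pi_\mu d_\mu(f)+i\gamma_\mu\big(d^\dagger_\mu(f)\Pi_\mu+\Pi_\mu d_\mu(f)\big)}{1+g^2r}
$$

are commuting orthogonal projectors. Their product $E$ satisfies $\mathrm{Tr}\,E\rho=1$.

Let $1/p+1/n=1$. Because $n$ is even, $Q^{1/n}$ is the Schatten $n$-norm of the Hermitian operator $\rho^{1/2n}R\rho^{1/2n}$. Convexity of the $p$th power gives

$$
\|\rho^{1/2p}E\rho^{1/2p}\|_p^p=\mathrm{Tr}(E\rho^{1/p}E)^p\le\mathrm{Tr}\,E\rho E=1 .
$$

Hölder's inequality therefore yields

$$
Q^{1/n}\ge\mathrm{Tr}\,\rho^{1/2}E\rho^{1/2}R.\tag{9}
$$

Expand $E$ and $R$. The trace over probe $\mu$ vanishes unless $\gamma_\mu$ is taken from both $E_\mu$ and $R_\mu$, or from neither. With $s'=s/(1+g^2r)$, these two choices give respectively

$$
\frac{2\sum_lf_lu_l}{1+g^2r}=2gs',\qquad\frac{1+\sum_lx_lf_l^2}{1+g^2r}=1-g^2s'.
$$

Let $S$ be the set of indices with the first choice, and $\gamma_S$ the ordered product of their $\gamma_\mu$. Write the factors from $R$ in the reverse order. The factor $i^{2|S|}$ then cancels the sign from moving the probe operators to the right. The right side of (9) becomes

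$$
\sum_S(1-g^2s')^{4N-|S|}(2gs')^{|S|}\,\mathrm{Tr}\,\rho^{1/2}\gamma_S\rho^{1/2}\gamma_S^\dagger.\tag{10}
$$

The maps $O\mapsto\gamma_\mu O\gamma_\mu$ are commuting self-adjoint involutions on the Hilbert-Schmidt operators, among which $\rho^{1/2}$ is a unit vector. Their joint spectral measure in this vector defines random signs $X_\mu=\pm1$. By (2) and particle number conservation, the average of $\mathbb EX_\mu$ over $\mu$ is $g$. Expression (10) equals

$$
\mathbb E\prod_\mu(1+\delta_\mu),\qquad\delta_\mu=s'(2gX_\mu-g^2).
$$

Since $\delta_\mu\ge-3s'\ge-1/2$, we have $\ln(1+\delta_\mu)\ge\delta_\mu-\delta_\mu^2$. Averaged over $\mu$,

$$
\mathbb E\delta_\mu=g^2s',\qquad\mathbb E\delta_\mu^2=(4g^2-3g^4)s'^2\le4g^2s'^2.
$$

Jensen's inequality bounds (10) below by $\exp[4Ng^2s'(1-4s')]$. As $s'\le s$, this proves (8). ∎

**Lemma 2.** *For every probe,*

$$
\frac{\ln Q}{4Nn}\le\frac\kappa2+\frac{\ln z}n+\frac{\pi^2n}{32\,\Theta}.\tag{11}
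$$

*Proof.* We first integrate out the probes. By (3), $Q=\langle F^2\rangle/\langle F_0^2\rangle$, where $F$ is the trace for one spin species together with its $2N$ probes.

Replacing $\gamma_\mu$ at slice $j$ by $\xi_{j\mu}$ turns $R_\mu$ into $e^{i\xi_{j\mu}d_\mu^\dagger(u)}D_\mu e^{i\xi_{j\mu}d_\mu(u)}$. The free fermion trace over probe $\mu$ is then

$$
z\exp\sum_{j>j'}K(j-j')\,\xi_{j\mu}\xi_{j'\mu},\qquad
K(m)=\sum_lu_l^2\,\frac{x_l^{m-1}+x_l^{n-m-1}}{1+x_l^n}.
$$

The two terms in $K(m)$ are the contractions of $d$ with $d^\dagger$ and of $d^\dagger$ with $d$.

Let $K$ be the antisymmetric matrix with entries $K(j-j')$ for $j>j'$, acting as the identity on orbital indices. Summed over $\mu$, the exponent is $2\bar\psi K\psi$. By (4),

$$
F=z^{2N}F_0\det(1-2KG).\tag{12}
$$

We need two properties of $K$. First, $K_{jj'}=0$ whenever $j-j'$ is even, because the contributions of $\pm x_l$ cancel and $x_l=0$ contributes nothing. Second, $K(m)=K(n-m)$, so the antiperiodic plane waves diagonalize $K$. Summing the geometric series gives the eigenvalues

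$$
\sum_{m=1}^{n-1}K(m)e^{im\theta}=\sum_l\frac{2iu_l^2\sin\theta}{|1-x_le^{i\theta}|^2},\qquad e^{in\theta}=-1.
$$

Thus $\|K\|=\kappa$.

Next we use the attraction. As a function of $\phi_0$, $F$ is a finite sum of exponentials, so we may move the $\phi_0$ contour to $\phi_0+ib$. The modulus of the Gaussian weight is multiplied by $e^{\beta Vb^2/2U}$. Taking absolute values with $b=\pi/2\tau$ gives

$$
\langle F^2\rangle\le e^{\pi^2n^2VT/8U}\,\big\langle|F(\phi+ib)|^2\big\rangle.\tag{13}
$$

The shift multiplies each $B_j$ by $(-i)^{\hat N}$, where $\hat N$ is the electron number. Commute these factors to the left of the trace. Their product is 1, since 4 divides $n$. On the way they replace $K_{jj'}$ by $i^{\,j-j'}K_{jj'}$.

Only odd $j-j'$ occur, so the new matrix is $i\tilde K$ with $\tilde K$ real and $\|\tilde K\|=\kappa$. Since $G$ is also real,

$$
|F(\phi+ib)|^2=z^{4N}F_0^2\det\big(1+4(\tilde KG)^2\big).
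$$

Weyl's inequality[13] implies that any square matrix $Y$ with eigenvalues $\lambda_i$ satisfies $\prod_i(1+|\lambda_i|^2)\le\det(1+Y^\dagger Y)$. Apply it to $Y=2\tilde KG$ and use $\tilde K^T\tilde K\le\kappa^2$. With $h=2\kappa$,

$$
|F(\phi+ib)|^2\le z^{4N}F_0^2\det(1+h^2G^TG).\tag{14}
$$

Finally, the right side is a pair correlation function. The Cauchy-Binet formula and (4) give

$$
F_0^2\det(1+h^2G^TG)=\sum_{I,I'}h^{|I|+|I'|}[\psi_I\bar\psi_{I'}]^2=\mathrm{Tr}\prod_j(B_j\otimes B_j)P,
$$

where

$$
P=\prod_a\Big\{1+h\,(c_a\otimes c_a+c_a^\dagger\otimes c_a^\dagger)+h^2(c_a^\dagger c_a-\tfrac12)\otimes(c_a^\dagger c_a-\tfrac12)\Big\}.
$$

All ordering signs occur once for each spin and cancel. Each factor of $P$ has norm at most $1+h+h^2/4=(1+\kappa)^2$. By (3) and Hölder's inequality,

$$
\frac{\langle F_0^2\det(1+h^2G^TG)\rangle}{\langle F_0^2\rangle}=\mathrm{Tr}(\rho^{1/n}P)^n\le(1+\kappa)^{2Nn}.\tag{15}
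$$

Combining (13)–(15) and taking logarithms gives (11). ∎

**Proof of the Theorem.** For $s\le1/6$ the two lemmas give

$$
\frac{g^2s(1-4s)}{1+g^2r}\le\frac\kappa2+\frac{\ln z}n+\frac{\pi^2n}{32\,\Theta}.\tag{16}
$$

The second bound in (7) is trivial for $\Theta<25$. Otherwise take $n=4$ and a single mode with $x=0$ and $u^2=v=1/(2\sqrt\Theta)$. Then $s=r=v\le0.1$, $z=1$ and $\kappa=\sqrt2\,v$. The left side of (16) is at least $g^2v-5v^2$, so

$$
g^2\le\frac1{\sqrt2}+5v+\frac{\pi^2}{8\Theta v}\le\frac1{\sqrt2}+\frac5{\sqrt\Theta}.
$$

The first bound is trivial for $\ln\Theta\le13$. Otherwise put $J=\lfloor\frac12\ln\Theta\rfloor\ge6$ and $\eta=e^{-J}$. For $l=1,\dots,J$ take a pair of modes with

$$
x=\pm\frac{1-y_l}{1+y_l},\qquad u_l^2=\frac{\eta\,y_l}{(1+y_l)^2},\qquad y_l=e^{-l}.
$$

Let $n$ be the least multiple of 4 with $n\eta\ge1$, so that $n\eta\le1.01$. Then

$$
s=\frac\eta2\sum_l\frac1{1+y_l},\qquad \frac\eta2(J-0.6)\le s<0.0075,\qquad r=\frac\eta4\sum_le^l\le0.4 .
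$$

With $|\tan(\theta/2)|=e^\zeta$, the sum in (6) equals

$$
\frac\eta2\sum_{l=1}^J\big(\mathrm{sech}(\zeta+l)+\mathrm{sech}(\zeta-l)\big)\le\frac\eta2(\pi+1).
$$

Here we bounded the sum of sech over a unit lattice by its integral plus its maximum. Thus $s/\eta$ grows like $J$, which is the Cooper logarithm, while $\kappa/\eta$ stays bounded.

Since $(1-y)/(1+y)\le e^{-2y}$, we also have

$$
\ln z\le2\sum_{m\ge0}\exp(-2e^m)\le0.28 .
$$

As $\Theta\ge\eta^{-2}$, the right side of (16) is at most $(1.04+0.28+0.32)\eta$. Hence

$$
0.97\,g^2(J-0.6)\le3.28\,(1+0.4g^2),
$$

which implies $g^2(J-2)\le3.4$. Finally $\ln\Theta<2(J-2)+6$, so $g^2\ln\Theta\le12.8$. ∎

**The extended saddle point.** Let $w_Z(T)$ be the fraction of momenta whose exact spectral function has weight at least $Z$ in the window $|\omega|\le T$. This set is symmetric under $\mathbf k\to-\mathbf k$ because $H$ is real. On it $g\ge Z/\cosh\frac12$. Since $13\cosh^2\frac12<17$, the Theorem gives

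$$
w_Z(T)\le e^{17/Z^2}\,\frac TU.\tag{17}
$$

The density of Fermi level states of weight at least $Z$ is thus bounded by a multiple of $1/U$, at every temperature and filling.

An extended saddle point at the Fermi level, with quasiparticle weight $Z$ and exponent $\nu$, means that $w_Z(T)\ge A_0T^{1-\nu}$ for some amplitude $A_0$. We obtain the following.

**Corollary.** *The exact spectrum of (1) can show such a singularity only at temperatures*

$$
T\ge T_0=\big(e^{-17/Z^2}\,UA_0\big)^{1/\nu}.\tag{18}
$$

*Moreover, for $T<T_1=(UA_0)^{1/\nu}$, every symmetric set containing a fraction at least $A_0T^{1-\nu}$ of the states has*

$$
g^2\le\frac{13}{\nu\ln(T_1/T)}.
$$

A peak observed at higher temperature must therefore be depleted, by a gap, a shift or broadening, no later than $T_0$. For the flat segment of Refs. 2 and 3, $T_0\propto U^2$. For the quartic saddle simulated in Ref. 7, $T_0\propto U^4$. These are the BCS exponents, now with all self-energy and vertex corrections included. The boson enters only through $U$, whether its frequency lies above or below $T$.

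Equation (17) also removes an ordinary logarithmic singularity at a nonzero temperature. In that case it gives only $\ln(1/T_0)\propto1/U$, which is weaker than the BCS estimate.

**Optimality of the exponent.** Take $U_0=0$ and one boson coupled equally to all sites. Displacing the oscillator leaves the interaction $-U\hat N^2/2V$, with $\hat N$ now the total electron number. The displacement caused by one added electron vanishes as $V\to\infty$. The static field $\phi_0$ has weight $e^{\beta V\Phi(\phi_0)}$, where

$$
\Phi(\phi_0)=-\frac{\phi_0^2}{2U}+2T\int_{\mathbf k}\ln\big(1+e^{-\beta(\epsilon_{\mathbf k}-\mu+\phi_0)}\big)
$$

and $\int_{\mathbf k}$ is the Brillouin zone average.

Suppose that every energy interval of length $2T$ holds a fraction at most $A_1T^{1-\nu}$ of the band. Then

$$
\Phi''\le-\frac1U+A_1T^{-\nu}\sum_{m\ge0}\mathrm{sech}^2m<-\frac1U+2A_1T^{-\nu}.
$$

For $T>(2UA_1)^{1/\nu}$, $\Phi$ is strictly concave and $\phi_0$ concentrates at its unique maximum. The spectrum is then the free one, rigidly shifted, and a suitable $\mu$ puts the full peak at the Fermi level. No bound valid for all Hamiltonians (1) can therefore have a better exponent than (18).

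**Lattice symmetry.** The proof uses no property of $t$ other than its reality and symmetry as a matrix. It covers the orthorhombic Fermi surface reported in Ref. 3, as well as bilayer splitting, a superlattice modulation and dopant disorder.

**Relation to earlier work.** The closest exact result is that of Kubo and Kishi,[8] who bounded the spin susceptibility of the attractive Hubbard model by $1/4U$. Their bound does not by itself constrain the spectrum. A screened response of the form $\chi_0/(1+4U\chi_0)$ satisfies it with the van Hove peak intact. The gaps of Refs. 9 and 10 require strong coupling, whereas (18) applies at arbitrarily small $U$. Variational limits on the coupling that a Fermi liquid can sustain were recently obtained for the Holstein model.[14] Equation (17) is a limit of that kind on the exact spectral function.

Several ingredients are standard. The squared determinant underlies Refs. 12 and 15, and the shift (13) is an imaginary version of the Gaussian domination in Ref. 8. Bounding other channels by the pair channel parallels the mass inequalities of QCD.[16] The new step is a probe that carries the Cooper logarithm in (8) and loses it under the shift.

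**Limits of the result.** The constants are far from optimal. The bounds (7) become restrictive only for $\Theta$ near 300 or above, so they do not constrain the 95 K spectra of Ref. 3 for $U\le1$ eV. They do not conflict with the modest enhancement at intermediate coupling found in Refs. 4 and 7.

The Theorem does not identify the state that replaces the peak, since the class (1) allows pairing, charge order and phase separation. It also excludes a net repulsion, and so does not treat $d$-wave pairing by spin fluctuations.

## IV. Conclusion:

We have derived an exact upper bound on Fermi level photoemission weight in the presence of a boson-mediated attraction. No divergent van Hove singularity of finite quasiparticle weight can remain at the Fermi level as $T\to0$. For an extended saddle point, the peak is lost at a temperature at least proportional to $U^{1/\nu}$, with an optimal exponent and a prefactor independent of the boson spectrum. The power law proposed on the basis of BCS theory thus holds in the full many-body problem as a lower bound on the temperature at which the peak is lost.
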